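# Witten deformation and harmonic forms for an arbitrary real polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a manifold with a cylindrical end and let $h$ be a smooth function which is semialgebraic near infinity, for instance any real polynomial on $\mathbf R^n$. We prove a Hodge theorem for the Witten differential $d_h$, with no hypothesis on the gradient or the Hessian of $h$. On forms of any fixed, sufficiently large order of polynomial growth, the Witten Laplacian is Fredholm in every degree, and its kernel is the cohomology of $M$ relative to a remote negative fiber of $h$. In the Euclidean metric, every real polynomial acquires a Fredholm Witten Laplacian after a generic linear term is added, and a discrete spectrum after a generic multiple of $|x|^2$ is added. The main tool is an inequality which allows one to localize in the values of $h$, however close the level sets are to each other.

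## §0. Introduction

Witten [W] associated with a function $h$ on a closed Riemannian manifold the differential $d_h=e^{-h}\,d\,e^{h}$ and its Laplacian $\Delta_h$. His method rests on the Hodge theorem: $\Delta_h$ is Fredholm, and its kernel has a topological meaning. On a noncompact manifold both assertions may fail, already for a polynomial on $\mathbf R^n$.

The expected topological answer is the cohomology relative to a remote fiber of $h$. Dimca and Saito [DS] found it for algebraic forms on $\mathbf C^n$. A. and M. Braverman [BB] proved a real version for tempered currents under a condition on $h$, and conjectured that the condition is superfluous. Farber and Shustin [FS] treated polynomially growing forms on manifolds with a cylindrical end, assuming that $h$ admits a vector field which they call a development. Sublevel sets also govern the tempered de Rham complexes of D'Agnolo and Kashiwara [DK]. In all these statements a primitive may grow faster than the given form, so they do not yield a spectral gap.

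Hodge theorems for $\Delta_h$ in all degrees have been proved for special classes of functions. Braverman and Silantyev [BS] treat model functions on a cylindrical end. Fan [Fa] and Dai and Yan [DY] assume that $|\nabla h|$ is bounded below near infinity and that $|\nabla h|^2$ dominates the Hessian. For polynomials in degree zero, Helffer and Nier [HN] and Li [L] give criteria which involve higher derivatives. A general polynomial has narrow valleys going to infinity and satisfies none of these conditions.

In this paper we prove a Hodge theorem for every real polynomial, and for every semialgebraic function on a cylindrical end (Theorem 1). For the Euclidean metric we give a sufficient condition for the Fredholm property, or for discreteness of the spectrum (Theorem 2). We show that any polynomial satisfies it after a generic perturbation of degree one or two (Theorem 3). A lower bound for $|\nabla h|$ would not suffice, as an example in 1.5 shows.

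The proofs use three vector fields: one where $h$ is large, one where $-h$ is large, and one in between. They come from the selection theorem of Fefferman and Shvartsman [FeS]. Lipschitz fields adapted to a singular function are familiar from Lipschitz stratifications [P], and fields of Euler type are used in stability theory [BP]. In general our three fields cannot be glued into one Lipschitz field, because the regions where they live are too close to each other. Theorem 4, a relative of the div–curl lemma [CLMS], replaces the gluing. This inequality and the spectral estimates derived from it are the new part of the paper. The computation of tempered cohomology in 3.3 is a step that we include for completeness.

We do not determine what happens for small orders of growth in Theorem 1, and the condition in Theorem 2 is only sufficient.

## §1. Statement of the main results

**1.1. Cylindrical ends.** Let $M=M_0\cup\mathcal T$ be an $n$-manifold without boundary, where $M_0$ is compact and
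$$\mathcal T=\{r\sigma:\ r\ge1,\ \sigma\in\Sigma\}\subset\mathbf R^\nu .$$
Here $\Sigma$ is a closed smooth semialgebraic submanifold of the unit sphere. By Nash's theorem every closed manifold has such a model. We extend $r$ to a smooth positive function on $M$. A metric on $M$ is *cylindrical* if it equals $r^{-2}|dx|^2$ on $\mathcal T$, and *conical* if it equals $|dx|^2$ there.

Throughout, $h:M\to\mathbf R$ is smooth, and semialgebraic on $\mathcal T$. The main example is a polynomial on $M=\mathbf R^n$. We write $F=h^{-1}(-c)$, with $c$ large, for a remote negative fiber, which may be empty. By Hardt's triviality theorem [BCR], the real cohomology $H^*(M,F)$ does not depend on $c$ and equals $H^*(M,\{h\le -c\})$.

**1.2. The Witten Laplacian.** For a smooth function $f$ put $D_f=d_f+d_f^*$ and $\Delta_f=D_f^2$. Both metrics are complete, so these operators are essentially self-adjoint on compactly supported forms [C]. We write $\Delta_f^k$ for the part acting on $k$-forms. The operator $\Delta_f$ is *Fredholm* if zero is not in its essential spectrum.

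Let $\mathcal P\Omega^\bullet(M)$ be the complex of [FS]. It consists of the smooth forms all of whose covariant derivatives are bounded by powers of $r$.

**1.3. The Hodge theorem.** If $f=h+s\log r$, then $d_f=r^{-s}d_h\,r^s$. Thus $d_f$ on $L^2$ is the same as $d_h$ on $r^sL^2$, the space of forms with order of growth $s$.

**Theorem 1.** *Give $M$ a cylindrical metric. There are $s_0,\kappa>0$ such that the following holds for $f=h+s\log r$ with $s\ge s_0$, and for every $k$.*

(i) *The essential spectrum of $\Delta_f^k$ lies in $[\kappa s^2,\infty)$.*

(ii) $\ker\Delta_f^k\simeq H^k(M,F)$.

(iii) *Each class in $H^k(\mathcal P\Omega^\bullet(M),d_h)$ has exactly one representative $r^su$ with $u\in\ker\Delta_f^k$.*

For $h=0$ the essential spectrum of $\Delta_f$ is $[s^2,\infty)$. So the weight cannot be omitted, and the order $s^2$ is sharp.

**1.4. Developments.** A smooth vector field $X$ is *bounded* if $X$ and $\nabla X$ are bounded in a cylindrical metric. Equivalently, on $\mathcal T$ it has Euclidean length $O(r)$ and bounded Euclidean derivative.

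Adapting the terminology of [FS], we call a bounded field $Y$ a *development of order $a$* for $h$ if, for some $\delta>0$,
$$Yh\ge r^a\quad\text{on}\quad\{|h|\le\delta r^a,\ r\ge1/\delta\}.\tag{1-1}$$
Nothing is required outside this neighborhood of the zero level.

**Theorem 2.** *Give $M$ a conical metric.*

(i) *If $h$ has a development of order $a\ge1$, then for some $\kappa>0$*
$$\|D_hu\|\ge\kappa\,\|r^{a-1}u\|$$
*for all smooth compactly supported forms $u$ that vanish on a fixed compact set. Hence $\Delta_h$ is Fredholm, and its spectrum is discrete if $a>1$.*

(ii) *Whenever $\Delta_h$ is Fredholm, $\ker\Delta_h^k\simeq H^k(M,F)$ for every $k$.*

**1.5. Polynomials on $\mathbf R^n$.**

**Theorem 3.** *Let $h$ be any real polynomial on Euclidean $\mathbf R^n$.*

A. *For all $\xi\in\mathbf R^n$ outside an algebraic hypersurface, the Witten Laplacian of $h+\langle\xi,x\rangle$ is Fredholm.*

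B. *For all but finitely many $c\in\mathbf R$, the Witten Laplacian of $h+c|x|^2$ has discrete spectrum in every degree.*

*In both cases the kernel in degree $k$ is $H^k(\mathbf R^n,F)$, where $F$ is a remote negative fiber of the perturbed polynomial.*

A generic linear term makes a polynomial tame, in the sense that its gradient is bounded below near infinity; compare Broughton [Br]. Part A does not follow from this.

**Example.** On $\mathbf R^3$ put $w=1+z^2$, $p=1+w^2x^2$ and $h=x+wp^2y^2$. If $|\partial_xh|<1/2$, then $8w^3p|x|y^2>1$, and therefore $|\partial_yh|^2>p^3/(2w|x|)\ge1$. So $|\nabla h|\ge1/2$ everywhere.

On the other hand, $\int e^{-2h}dy$ is a constant multiple of $e^{-2x}w^{-1/2}p^{-1}$. Take a bump function $\psi$ equal to $1$ near $0$, and put $\varphi=\psi(x)\,\psi((z-R)/\sqrt R)$. Then
$$\int\varphi^2e^{-2h}\asymp R^{-5/2},\qquad\int|d\varphi|^2e^{-2h}=O(R^{-7/2}).$$
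Hence zero is in the essential spectrum of $\Delta_h^0$.

**1.6. The flux inequality.** Consider $h=z^8y^3-3z^4y$ on $\mathbf R^2$. On the curves $y=\pm z^{-2}$ we have $dh=\mp4z\,dz$. A field with $Xh\ge1$ on both curves has $z$-components that differ by at least $1/(2z)$ at points $2z^{-2}$ apart, so it is not bounded. We therefore have to use different fields at different levels of $h$. A cutoff in $h$ produces a term containing $dh$, which may be very large. The next theorem controls this term.

Let $\mathbb B_1\subset\mathbb B_2$ be the closed balls of radii $1$ and $2$ in $\mathbf R^n$. Given $m\ge1$ and $W\subset\mathbb B_2$, put
$$\|v\|_{+,W}^2=\int_W(m^2|v|^2+|dv|^2)\,e^{-2h},\qquad\|\zeta\|_{-,W}^2=\int_W(|\zeta|^2+m^{-2}|d\zeta|^2)\,e^{2h}.$$

**Theorem 4.** *Fix a semialgebraic family of smooth functions on $\mathbb B_2$ and numbers $A\ge1$, $\varepsilon>0$. There are $N$ and $T_0$ with the following property. Let $T\ge T_0$ and $1\le m\le T^A$, and let $h$ be a member of the family with $|dh|\le T^A$. Let $v$ and $\zeta$ be smooth forms on $\mathbb B_2$ whose degrees add up to $n-1$, with $\zeta$ supported in $\mathbb B_1$. Then for every bounded smooth function $\chi$ on $\mathbf R$,*
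$$\Big|\int\chi(h)\,dh\wedge v\wedge\zeta\Big|\le T^{\varepsilon}\sup|\chi|\ \|v\|_{+,W}\,\|\zeta\|_{-,W},\tag{1-2}$$
*where $W=\{x:\operatorname{dist}(h(x),\operatorname{supp}\chi)\le N\log T\}$.*

The obvious estimate has $T^A$ in place of $T^\varepsilon$. Theorem 4 is proved in §5, independently of §§2–4.

## §2. Construction of vector fields

We use semialgebraic choice and Puiseux expansions freely [BCR]. If $y(\tau)$ is a semialgebraic arc, then $|\tau y'(\tau)|\le C|y(\tau)|$ for large $\tau$. The constant can be taken to depend only on the leading exponent of $|y|$. In a semialgebraic family of arcs this exponent takes finitely many values [DM].

**2.1. Theorem** ([FeS, Theorem 1.1]). *Assign to each point $x$ of a metric space a nonempty compact convex set $G(x)\subset\mathbf R^\nu$. Suppose that on every subset with at most $2^\nu$ points, $G$ has a selection with Lipschitz constant at most $\Lambda$. Then $G$ has a selection on the whole space with Lipschitz constant at most $C(\nu)\Lambda$.*

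Let $S_R=\{x\in\mathcal T:R\le r\le4R\}$. A *$\Lambda$-field* on a subset of $S_R$ is a choice of vectors $X(x)\in T_xM$ such that
$$|X(x)|\le\Lambda R,\qquad|X(x)-X(y)|\le\Lambda|x-y|.$$
A *tuple* is a list of $2^\nu$ points of $S_R$, not necessarily distinct.

**2.2. Lemma.** *On $S_R$ impose finitely many conditions of the form "$X\varphi\ge\psi$ on $G$", where $\varphi$ is smooth, $\psi$ is continuous and $G$ is closed. Suppose that every tuple carries a $\Lambda$-field satisfying them. Then $S_R$ carries a smooth $C\Lambda$-field satisfying them up to an arbitrarily small error, where $C$ does not depend on $R$.*

*Proof.* The admissible values of $X(x)$ of length at most $\Lambda R$ form a compact convex set. Apply Theorem 2.1. Then mollify in charts at a scale small enough for the given $R$. ∎

If $\Lambda$ does not depend on $R$, we glue the fields for $R=2^j$ by a partition of unity in $\log r$. The result is a bounded field. It satisfies every inequality $X\varphi\ge\psi$ that is satisfied by the fields being glued.

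**2.3. Lemma.** *There are $c\ge1$ and a bounded field $E$ such that $Eh/h\ge1$ on $\{|h|\ge c\}$.*

*Proof.* We claim that for some $\tau$, every tuple in every $S_R$ carries a $\tau$-field with $Xh/h\ge2$ at those of its points where $|h|\ge\tau$.

If not, choose counterexamples $(x_i(\tau))$ semialgebraically in $\tau$, and put $X_i=3\tau x_i'(\tau)$. Then $|X_i|\le C|x_i|$ and $|X_i-X_j|\le C|x_i-x_j|$, with $C$ independent of $\tau$. If $|h(x_i(\tau))|\ge\tau$ for large $\tau$, the leading exponent of this function is at least $1$. So $X_ih/h$ has a limit which is at least $3$. For large $\tau$ this contradicts the choice of the tuple.

Now apply Lemma 2.2, and take $c\ge\tau$ so large that $\{|h|\ge c\}\subset\{r\ge4\}$. ∎

**2.4. Lemma.** *There are $\gamma>0$, $R_0$ and a bounded field $Z$ such that on $\{r\ge R_0\}$*
$$Z\log r\ge\tfrac12,\qquad|Zh|\le r^{-\gamma}\ \text{ wherever }\ |h|\le r^\gamma.\tag{2-1}$$

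*Proof.* Call $(\Lambda,B,R)$ *bad* if some tuple in $S_R$ carries no $\Lambda$-field such that $X\log r\ge3/4$ at all its points and $|Xh|\le1/B$ at its points with $|h|\le B$. The bad triples form a semialgebraic set. Choose such tuples $x_i(\Lambda,B,R)$ semialgebraically.

Fix $(\Lambda,B)$ and suppose that the triple is bad for all large $R$. Put $X_i=R\,\partial_Rx_i$. As $R\to\infty$ we have $X_i\log r\to1$. Also $X_ih\to0$ whenever $h(x_i)$ stays bounded. For large $R$ the $X_i$ form a $\Lambda_0$-field, where $\Lambda_0$ does not depend on $(\Lambda,B)$, because only finitely many leading exponents occur. Hence $\Lambda<\Lambda_0$.

So for each $B$, the set of $R$ for which $(\Lambda_0,B,R)$ is bad is bounded. Its supremum is semialgebraic in $B$, and so is less than $B^p$ for some integer $p\ge1$ and all large $B$. Thus $(\Lambda_0,R^{1/p},R)$ is not bad when $R$ is large. Lemma 2.2 gives the assertion for any $\gamma<1/p$. ∎

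## §3. Proof of Theorem 1

Fix finitely many smooth semialgebraic embeddings $\Psi_l:\mathbb B_2\to\mathcal T$ such that the interiors of the sets $\Psi_l(\mathbb B_1)$ cover $\{2\le r\le4\}$. We call $R\,\Psi_l(\mathbb B_1)$ a *patch at radius $R$*.

Given a bounded field $X_0$, choose $C_0$ so that the flows of $X_0$ and $E$, for times in $[-1,1]$, keep $R\,\Psi_l(\mathbb B_2)$ inside
$$\hat S_R=\{R/C_0\le r\le C_0R\}$$
for all large $R$. In the next lemma the metric on $\hat S_R$ is either $r^{-2}|dx|^2$ or $R^{-2}|dx|^2$.

**3.1. Lemma.** *Given $X_0$, there are $m_0\ge1$ and $\kappa>0$ with the following property. Let $f=h+s\log r$, and let $\gamma,A>0$. Suppose that for every large $R$ we have numbers $m,B$ with*
$$m_0\le m\le B,\qquad R^\gamma\le B\le R^A,\qquad X_0f\ge m\ \text{ on }\ \hat S_R\cap\{|h|\le9B\}.$$
*Then for all large $R$, every smooth form $u$ supported in a patch at radius $R$ satisfies $\|D_fu\|\ge\kappa m\|u\|$.*

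*Proof.* Constants $C$ below do not depend on $s$ or $R$. Put $X_\pm=\pm E$. By Lemma 2.3, for large $R$ we have
$$X_\pm f\ge2B-C|s|\ge m\quad\text{on}\quad\hat S_R\cap\{\pm h\ge2B\}.$$
Inside $R\,\Psi_l(\mathbb B_2)$ define
$$V_\pm=\{\pm h\ge4B\},\qquad V_0=\{|h|\le7B\}.$$
Let $j\in\{+,-,0\}$ and $x\in V_j$. If $y\in\hat S_R$ and $|f(y)-f(x)|\le m$, then $|h(y)-h(x)|\le2B$, so $X_jf(y)\ge m$. Along the backward flow $\phi^j_{-\theta}$ of $X_j$, the function $f$ therefore decreases at rate at least $m$ until it has dropped by $m$. After that it cannot recross the level $f(x)-m$. Hence
$$f(\phi^j_{-\theta}x)\le f(x)-m\theta,\qquad x\in V_j,\quad0\le\theta\le1.\tag{3-1}$$

Put $\omega=e^fu$ and use the norm $\|\omega\|^2=\int|\omega|^2e^{-2f}$. Then $d_f$ becomes $d$. Denote its adjoint by $d^\dagger$. We may assume that $\omega$ has pure degree and $\|\omega\|=1$. We may also assume $\|d\omega\|+\|d^\dagger\omega\|\le m$, since otherwise there is nothing to prove. Define
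$$K_j=\int_0^1(\phi^j_{-\theta})^*\,\iota_{X_j}\,d\theta,\qquad v_j=K_j\omega.$$
Cartan's formula gives
$$\omega=dv_j+K_jd\omega+(\phi^j_{-1})^*\omega.\tag{3-2}$$
The flows have bounded distortion for $|\theta|\le1$. So (3-1) gives, for any form $\alpha$,
$$\|(\phi^j_{-\theta})^*\alpha\|_{V_j}\le Ce^{-m\theta}\|\alpha\|,\qquad\|K_j\alpha\|_{V_j}\le\frac Cm\|\alpha\|.\tag{3-3}$$
In particular, $m\|v_j\|_{V_j}+\|dv_j\|_{V_j}\le C$.

Choose a smooth function $0\le\chi_+\le1$ on $\mathbf R$ which is $0$ below $5B$ and $1$ above $6B$, with $|\chi_+'|\le2/B$. Put $\chi_-(b)=\chi_+(-b)$ and $\chi_0=1-\chi_+-\chi_-$. Pair (3-2) with $\chi_j(h)\omega$, integrate by parts, and sum over $j$. We obtain
$$1\le\frac Cm\big(\|d\omega\|+\|d^\dagger\omega\|\big)+Ce^{-m}+\sum_j\big|\langle\chi_j'(h)\,dh\wedge v_j,\ \omega\rangle\big|.\tag{3-4}$$

Each of the last terms is an integral as in (1-2), with $\zeta=e^{-2f}{*\omega}$. Note that $|d\zeta|=e^{-2f}|d^\dagger\omega|$. The functions $h(R\,\Psi_l(\cdot))$ form a semialgebraic family, with derivatives bounded by a power of $R$. Apply Theorem 4 with $T=R$ and $\varepsilon=\gamma/2$, increasing $A$ if necessary.

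Since $B\gg\log R$, the set $W$ for $\chi_j'$ lies in $V_j$. Since $e^{-h}=r^se^{-f}$, we have
$$\|v_j\|_{+,W}\le C(s)R^s,\qquad\|\zeta\|_{-,W}\le C(s)R^{-s}.$$
So the sum in (3-4) is at most $C(s)R^{\gamma/2}/B$, which tends to zero. Choosing $m_0$ with $Ce^{-m_0}\le1/4$ completes the proof. ∎

**3.2. Proof of (i).** Apply Lemma 3.1 with $X_0=Z$, $m=s/4$ and $B=R^{\gamma/2}$, where $\gamma$ is given by Lemma 2.4. For $s\ge4$ the hypothesis on $X_0f$ follows from (2-1).

Choose functions $\psi_i$, each supported in a patch at a radius $2^j$, such that near infinity $\sum\psi_i^2=1$ and $\sum|d\psi_i|^2\le C$. We have the localization formula
$$\|D_fu\|^2=\sum_i\|D_f(\psi_iu)\|^2-\sum_i\big\||d\psi_i|\,u\big\|^2.\tag{3-5}$$
For large $s$ it gives, with a new $\kappa>0$,
$$\|D_fu\|^2\ge\kappa s^2\|u\|^2\tag{3-6}$$
for all compactly supported $u$ vanishing on a compact set which depends on $s$. The bottom of the essential spectrum of $\Delta_f$ is the supremum of such lower bounds over all compact sets (the decomposition principle). This proves (i). ∎

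Let $\mathcal C_s$ be the complex of forms $\omega$ with $\omega,d\omega\in e^hr^sL^2$, and let $\mathcal C=\bigcup_s\mathcal C_s$. The complex $\mathcal C$ is the same for both metrics.

**3.3. Lemma.** $H^*(\mathcal C)\simeq H^*(M,F)$.

*Proof.* Call $\omega$ *moderate* if $\omega,d\omega\in r^sL^2$ for some $s$. Let $\mathcal B$ be the complex of forms with $\omega,d\omega\in L^2_{\rm loc}$ which vanish on $\{h<-b\}$ for some $b>0$. By de Rham's theorem its cohomology is $H^*(M,F)$. Let $\mathcal A\subset\mathcal B$ consist of the moderate forms. Then $\mathcal A\subset\mathcal C$. We show that both inclusions of $\mathcal A$ are quasi-isomorphisms.

For a bounded field $X$ with flow $\phi_\theta$ and a smooth function $\psi$, put
$$K\omega=\int_0^\infty\phi_{-\theta}^*(\psi\,\iota_X\omega)\,d\theta,\qquad P\omega=(1-\psi)\omega+\int_0^\infty\phi_{-\theta}^*\,\iota_X(d\psi\wedge\omega)\,d\theta.\tag{3-7}$$
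In Steps 1 and 2 the integrands at time $\theta$ are supported where $e^\theta$ is at most a fixed power of $r$, up to a constant. Cartan's formula then gives $1-P=dK+Kd$. The distortion $e^{C\theta}$ of the flow can be replaced by $e^{-\theta}$ at the cost of a power of $r$. So $K$ and $P$ preserve moderate forms.

*Step 1.* Fix $b$. Take $X=Z$, and let $\psi$ be $0$ for $r\le R_1$ and $1$ for $r\ge2R_1$. If $\phi_{-\theta}x\in\operatorname{supp}\psi$, then $e^\theta\le r(x)^2$ by (2-1).

Along a trajectory in $\{r\ge R_1\}$ we have $\int r^{-\gamma}d\theta\le2R_1^{-\gamma}/\gamma$. So for large $R_1$, no such trajectory crosses the band $-b-1\le h\le-b$. Hence $K$ and $P$ send forms vanishing on $\{h<-b\}$ to forms vanishing on $\{h<-b-1\}$. Moreover $P\omega$ depends only on the restriction of $\omega$ to a compact set, so it is always moderate. It follows that $\mathcal A\subset\mathcal B$ is a quasi-isomorphism.

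*Step 2.* Take $X=E$ and $\psi=\psi_0(h)$, where $\psi_0$ is $0$ below $c$ and $1$ above $c+1$. If $y=\phi_{-\theta}x\in\operatorname{supp}\psi$, then $h(x)\ge e^\theta h(y)\ge e^\theta$. In particular $h(y)\le h(x)$. So $K$ preserves both $\mathcal C$ and $\mathcal A$. For $\omega\in\mathcal C$, the form $P\omega$ depends only on the restriction of $\omega$ to $\{h\le c+1\}$, and is therefore moderate.

*Step 3.* On $\{h\le-c\}$ the flow of $E$ satisfies $h(\phi_\theta x)\le h(x)-(e^\theta-1)$. For $\omega\in\mathcal C$ this gain outweighs the distortion. So
$$K_0\omega=-\int_0^\infty\phi_\theta^*\,\iota_E\,\omega\,d\theta$$
converges on that set in the weighted norm, and $dK_0+K_0d=1$ there.

The operator $K'=\psi_0(-h)K_0$ preserves $\mathcal C$ and $\mathcal A$. Put $P'=1-dK'-K'd$. Then $P'\omega$ equals $\omega$ on $\{h>-c\}$ and vanishes on $\{h<-c-1\}$. So with $P$ from Step 2, the chain map $P'P$ sends $\mathcal C$ into $\mathcal A$. It is homotopic to the identity by a homotopy preserving $\mathcal A$. ∎

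**3.4. Lemma.** *Let the metric be cylindrical or conical, and let $f=h+s\log r$. Suppose that for some $\mu>0$, outside a compact set, $|d\log r|\le\mu$ and $\|D_fu\|\ge2\mu\|u\|$ for compactly supported $u$. Then $H^*(\mathcal C_s)\simeq\ker\Delta_f$, and the inclusion $\mathcal C_{s-\sigma}\subset\mathcal C_s$ is a quasi-isomorphism for $0\le\sigma\le1$.*

*Proof.* The operator $D_f$ is Fredholm, so the first assertion is the Hodge decomposition.

Let $u$ be in the domain of $D_f$. Put $w=\min(r^\sigma,l)$, where $l$ is large, and let $\psi$ vanish on the compact set and equal $1$ near infinity. Then
$$2\mu\|\psi wu\|\le\|D_f(\psi wu)\|\le\|wD_fu\|+\mu\|\psi wu\|+C\|u\|,$$
with $C$ independent of $l$. Letting $l\to\infty$, we see that $r^\sigma D_fu\in L^2$ implies $r^\sigma u\in L^2$.

Applied to harmonic forms, this gives surjectivity on cohomology. If $\alpha$ is exact, its primitive $\xi$ of least norm solves $D_f\xi=\alpha$. Applied to $\xi$, the same implication gives injectivity. ∎

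**3.5. Proof of (ii) and (iii).** Take $s_0$ so large that (3-6) holds and $\kappa s_0^2\ge4$. Then Lemma 3.4 applies with $\mu=1$ to every $s\ge s_0$. So $\mathcal C_s\subset\mathcal C$ is a quasi-isomorphism, and (ii) follows from Lemma 3.3.

All derivatives of the coefficients of $D_f$ are bounded by powers of $r$. By interior elliptic estimates, if $\xi\in L^2$ and $D_f\xi\in\mathcal P\Omega^\bullet(M)$, then $\xi\in\mathcal P\Omega^\bullet(M)$. In particular, harmonic forms lie in $\mathcal P\Omega^\bullet(M)$.

Let $\alpha\in\mathcal P\Omega^k(M)$ be $d_h$-closed. Then $e^h\alpha\in\mathcal C$, so there is a unique $u\in\ker\Delta_f^k$ such that $e^h(\alpha-r^su)$ is exact in $\mathcal C$. This form is exact in some $\mathcal C_{s'}$ with $s'\ge s_0$. By the same elliptic estimates, its primitive of least norm in $\mathcal C_{s'}$ lies in $e^h\,\mathcal P\Omega^\bullet(M)$. This proves (iii). ∎

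## §4. Proof of Theorems 2 and 3

**4.1. Proof of Theorem 2.** For (i), apply Lemma 3.1 with $X_0=Y$, $s=0$ and
$$m=B=\min(\delta,1)\,R^a/(9C_0^a).$$
The hypothesis follows from (1-1). We use the metric $R^{-2}|dx|^2$. After rescaling to the conical metric, the conclusion reads $\|D_hu\|\ge\kappa R^{a-1}\|u\|$ on each patch. Now $\sum|d\psi_i|^2=O(r^{-2})$ in (3-5), so the localization error is negligible. This proves the inequality. The assertions about the spectrum follow from the decomposition principle.

For (ii), the Fredholm property gives $\|D_hu\|\ge3\mu\|u\|$ outside a compact set, for some $\mu>0$. In the conical metric $|d\log r|\to0$ at infinity. So Lemma 3.4 applies for every $s$. Therefore $\ker\Delta_h\simeq H^*(\mathcal C_0)\simeq H^*(\mathcal C)$, and Lemma 3.3 completes the proof. ∎

By Theorem 2, Theorem 3 follows from the next lemma, applied to $P(x)=x$ and to $P(x)=|x|^2$.

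**4.2. Lemma.** *Let $h$ be a polynomial on $\mathbf R^n$. Let $P:\mathbf R^n\to\mathbf R^l$ be a homogeneous polynomial map of degree $a\ge1$ which vanishes only at the origin. Then for all $c\in\mathbf R^l$ outside a semialgebraic set of dimension less than $l$, the polynomial $f_c=h+\langle c,P\rangle$ has a development of order $a$.*

*Proof.* Let $\mathcal E$ be the set of $c$ with the following property. For every $\tau\ge1$ there are $R\ge\tau$ and a tuple in $S_R$ which carries no $\tau$-field with $Xf_c\ge R^a$ at its points where $|f_c|\le R^a/\tau$. This set is semialgebraic. If $c\notin\mathcal E$, then Lemma 2.2 gives a bounded field, a constant multiple of which is a development.

Suppose that $\mathcal E$ has interior points. Choose $R(c,\tau)$ and $x_i(c,\tau)$ semialgebraically. By Puiseux's theorem with parameters [Pa], over some open subset of $\mathcal E$ these are convergent Puiseux series in $1/\tau$ with coefficients analytic in $c$. Shrink this subset so that two further conditions hold:

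- the leading coefficients of $R$ and of the nonzero differences $x_i-x_j$ do not vanish;
- for each $i$, the inequality $|f_c(x_i)|\le R^a/\tau$ holds for large $\tau$ either for all $c$ or for none.

Fix $c$ in this subset, and let $\partial_e$ denote differentiation with respect to $c$ in the direction $e\in\mathbf R^l$. This operation does not raise the order of a series. Hence
$$|\partial_ex_i|\le C|e|R,\qquad|\partial_e(x_i-x_j)|\le C|e|\,|x_i-x_j|.$$
For the indices with $|f_c(x_i)|\le R^a/\tau$ we also get
$$df_c(\partial_ex_i)+\langle e,P(x_i)\rangle=\partial_e\big(f_c(x_i)\big)=O(R^a/\tau).$$

Let $y_i=\lim_{\tau\to\infty}x_i/R$, which is nonzero. Put
$$e_i=-2P(y_i)/|P(y_i)|^2,\qquad X_i=\partial_{e_i}x_i.$$
For the indices just considered, $X_if_c=(2+o(1))R^a$. If $y_i=y_j$, then $e_i=e_j$. Otherwise $|x_i-x_j|\ge R/C$. In both cases $|X_i-X_j|\le C|x_i-x_j|$. For large $\tau$ this contradicts the choice of the tuple. ∎

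## §5. Proof of Theorem 4

We first find coordinates in which the weight and the metric are almost constant on each cube of a fixed grid. In these coordinates we cut off $v$ below a given level of $h$, without enlarging either $v$ or $dv$.

In this section "definable" refers to the real exponential field, which is o-minimal [Wi]. We use Valette's regular vector theorem [V1]; see also [V2, Theorem 3.1.4]. We state it in its equivalent form in terms of Lipschitz graphs.

**5.1. Theorem.** *Let $X_p\subset\mathbf R^n$ be a definable family of sets with empty interior. There are a definable family of uniformly bi-Lipschitz homeomorphisms $\Theta_p$ of $\mathbf R^n$, and finitely many definable families of uniformly Lipschitz functions $\mathbf R^{n-1}\to\mathbf R$, whose graphs cover $\Theta_p(X_p)$.*

Fix $A$, and consider definable families whose parameters include a number $T\ge3$. Call a family of functions $U:\mathbf R^n\to\mathbf R$ *slow* if it is uniformly bounded and
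$$|U(x)-U(x')|\le C/\log T\quad\text{whenever}\quad|x-x'|\le T^{-A}.$$
A *box* is a product $Q=\prod[0,S_i]$ with integers $S_i\ge1$. It is divided into unit cubes $q$, and its coordinates are denoted $s_i$.

**5.2. Lemma.** *Given finitely many slow families $U_j$, a ball $\mathbb B$ and $\varepsilon>0$, there are a box $Q$ and a constant $C$ with the following property. For every value of the parameters with $T$ large enough, there are a bi-Lipschitz embedding $\Phi:Q\to\mathbf R^n$ whose image contains $\mathbb B$, and numbers $\ell_i(q)\in[T^{-A}/C,\,C]$, such that:*

(a) *almost everywhere on each $q$, the metric $\Phi^*|dx|^2$ is within a factor $T^{\varepsilon}$ of $\sum_i\ell_i(q)^2ds_i^2$;*

(b) *$\ell_i(q)\le T^\varepsilon\ell_i(q')$ whenever $q$ and $q'$ touch;*

(c) *each $U_j\circ\Phi$ oscillates by at most $\varepsilon$ on each $q$.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Put $\varepsilon'=\varepsilon/10$ and $\delta=T^{-A}$.

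Apply Theorem 5.1 to the union of the boundaries of the finitely many distinct sets $\{U_j\ge i\varepsilon'\}$, $i\in\mathbf Z$. Normalize $\Theta(0)=0$. We may replace $U_j$ by $U_j\circ\Theta^{-1}$, which is still slow, and $\mathbb B$ by a larger ball, of radius $\rho$ and centered at the origin.

Order the Lipschitz functions, truncate them to $[-\rho,\rho]$, and add the constants $\pm\rho$. This gives $\xi_0\le\xi_1\le\cdots$. On each open vertical segment between consecutive graphs, every $U_j$ oscillates by at most $\varepsilon'$. Now replace $\xi_i$ by $\xi_i+i\delta$. By slowness, the oscillation on the new closed segments is at most $2\varepsilon'$ for large $T$. Their lengths $H=\xi_{i+1}-\xi_i$ lie in $[\delta,C]$.

Fix an integer $p>A/\varepsilon'$. Starting from each end of a segment, cut off successive pieces of lengths
$$\delta^{1-k/p}H^{k/p}/(4p),\qquad k=0,\dots,p-1.$$
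A middle piece of length at least $H/2$ remains. Since $H\ge\delta$, all these lengths are uniformly Lipschitz functions on $\mathbf R^{n-1}$.

We obtain uniformly Lipschitz definable functions $y_0<\dots<y_S$. Their gaps $g_k=y_{k+1}-y_k$ lie in $[\delta/C,C]$. Consecutive gaps differ by a factor of at most $T^{\varepsilon'}$ for large $T$.

The functions $U_j(x',y_k(x'))$ and $\log g_k(x')/\log T$ are slow on $\mathbf R^{n-1}$. Let $\Phi'$ be given by the induction hypothesis for these functions, the ball of radius $\rho$, and $\varepsilon'$. Define
$$\Phi(s',k+\theta)=\big(x',\ y_k(x')+\theta g_k(x')\big),\qquad x'=\Phi'(s'),\quad0\le\theta\le1.$$
On $q=q'\times[k,k+1]$ keep $\ell_i(q')$ for $i<n$. Let $\ell_n(q)$ be any value of $g_k$ on $\Phi'(q')$.

Since the $y_k$ are uniformly Lipschitz, the Euclidean metric is uniformly equivalent to $|dx'|^2+g_k^2\,ds_n^2$. This gives (a). Properties (b) and (c) follow from the oscillation bounds in the vertical direction and on the base. ∎

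In the next lemma all norms are unweighted $L^2$-norms in the coordinates $s_i$. We write $w=\sum_Iw_I\,ds_I$. We let $q^*$ be the union of the unit cubes of $Q$ at distance at most $3$ from $q$ in the maximum norm.

**5.3. Lemma.** *For each box $Q$ there is a constant $C$ with the following property. Let $\mathcal L$ be a set of unit cubes and let $\Lambda\ge1$. Let $w$ be a form of pure degree with compact support in the interior of $Q$, with $w,dw\in L^2$. Then*
$$w=w'+w''+\eta+d\xi$$
*on $Q$, where $w'$ vanishes on the cubes of $\mathcal L$ and, for all $q$ and $I$,*
$$\|w'_I\|_q\le C\|w_I\|_{q^*},\qquad\|(dw')_I\|_q\le C\|(dw)_I\|_{q^*},\tag{5-1}$$
$$\|w''\|_Q\le C\Lambda^n\sum_{q\in\mathcal L}\big(\|w\|_{q^*}+\|dw\|_{q^*}\big),\tag{5-2}$$
$$\|\eta\|_Q+\|\xi\|_Q\le C\Lambda^{-1}\big(\|w\|_Q+\|dw\|_Q\big).\tag{5-3}$$

*Proof.* By mollification and weak compactness we may assume that $w$ is smooth. Extend it by zero.

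As in the Federer–Fleming deformation theorem, we translate the grid by a vector $a\in[0,1]^n$. By Fubini's theorem and Chebyshev's inequality, we can choose $a$ so that
$$\|w_I\|_{L^2(\sigma+a)}\le C\|w_I\|_{L^2(\sigma+[0,1]^n)}\tag{5-4}$$
for every $I$ and every face $\sigma$ of the integer grid, and likewise for $dw$. Only finitely many faces are involved.

*An expansion of $w$.* In one variable, let $z_j$ be the translated nodes and $e_j=[z_j,z_{j+1}]$. We use the following elements:

- of frequency $0$: the piecewise linear hat functions of the nodes, and the forms $1_{e_j}ds$;
- of frequency $k\ge1$: the functions $1_{e_j}\sin\pi k(s-z_j)$, and the forms $1_{e_j}\cos\pi k(s-z_j)\,ds$.

To expand a function, subtract its linear interpolation and take the sine series on each edge. To expand a $1$-form, take its cosine series on each edge. These expansions commute with $d$.

Taking tensor products, we expand $w=\sum_\beta w_\beta\,\beta$, and similarly $dw$. Each element $\beta$ is a multiple of some $ds_I$, in which case we say it has type $I$. By Bessel's inequality and (5-4),
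$$\sum|w_\beta|^2\le C\|w_I\|_{q^*}^2,\tag{5-5}$$
where the sum is over the $\beta$ of type $I$ whose support meets $q$. The same holds for $dw$. Conversely, the $L^2(q)$-norm of any series in the $\beta$ is at most $C$ times the $\ell^2$-norm of the coefficients of the elements whose support meets $q$.

The elements with a given frequency vector $\mathbf k=(k_1,\dots,k_n)$ span a subcomplex $\mathcal K_{\mathbf k}$. Its dimension is bounded in terms of $Q$. Let $w_{\mathbf k}$ be the component of $w$ in it.

*High frequencies.* Suppose that some $k_i>\Lambda$. Inverting $d$ in the $i$-th factor gives a contracting homotopy $H$ of $\mathcal K_{\mathbf k}$ of norm at most $1/\Lambda$ on coefficients. Define $\xi=\sum Hw_{\mathbf k}$ and $\eta=\sum H\,dw_{\mathbf k}$, summing over these $\mathbf k$. Then $d\xi+\eta$ is the sum of these components, and (5-3) holds.

*Low frequencies.* Suppose that all $k_i\le\Lambda$. Consider the graph $G_{\mathbf k}=\{(\alpha,d\alpha):\alpha\in\mathcal K_{\mathbf k}\}$ as a subspace of a coordinate space. A nonzero vector of $G_{\mathbf k}$ is *elementary* if its support is minimal. Every vector of a subspace is a sum of elementary vectors whose nonzero coordinates have the same signs as its own, with at most as many terms as there are coordinates [Ro]. In particular, every partial sum is dominated by the vector coordinate by coordinate.

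If each cosine element of frequency $k$ is multiplied by $\pi k$, the matrix of $d$ on $\mathcal K_{\mathbf k}$ depends only on the set $\{i:k_i\ne0\}$. For a fixed matrix there are finitely many elementary vectors up to scalars. Hence any two nonzero coordinates of an elementary vector of $G_{\mathbf k}$ differ by a factor of at most $C\Lambda^n$.

Call $\beta$ *low* if its support meets a cube of $\mathcal L$. Decompose $(w_{\mathbf k},dw_{\mathbf k})$ into elementary vectors as above. Let $(w'_{\mathbf k},dw'_{\mathbf k})$ be the sum of those with no nonzero low coordinate, and put $w''_{\mathbf k}=w_{\mathbf k}-w'_{\mathbf k}$. Define $w'$ and $w''$ by summing over $\mathbf k$.

Then $w'$ vanishes on the cubes of $\mathcal L$. Coordinatewise domination and (5-5) give (5-1). Each elementary summand of $w''_{\mathbf k}$ has a nonzero low coordinate, so it is at most $C\Lambda^n$ times the largest low coordinate of $(w_{\mathbf k},dw_{\mathbf k})$. Together with (5-5), this gives (5-2). ∎

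**5.4. Proof of Theorem 4.** Define the flux through the level $b$ by
$$J(b)=\int_{\{h<b\}}d(v\wedge\zeta).$$
By Stokes' theorem, the integral in (1-2) equals $\int\chi(b)J(b)\,db$. Put $W_b=\{|h-b|\le N\log T\}$. We shall prove that
$$|J(b)|\le T^{\varepsilon/2}\,\|v\|_{+,W_b}\,\|\zeta\|_{-,W_b}.\tag{5-6}$$
Integrating over $b\in\operatorname{supp}\chi$ and applying the Cauchy–Schwarz inequality costs a factor $2N\log T$. So (5-6) implies (1-2).

Enlarge the family so that it contains $h-b$. We may then assume that $b=0$ and that both norms in (5-6) are at most $1$.

Put $U=h/\log T$, and extend $U$ to $\mathbf R^n$ by composing with the radial retraction onto $\mathbb B_2$. Its truncation to $[-N,N]$ is slow. Apply Lemma 5.2 to this truncation, the ball $\mathbb B_2$, and a small number $\varepsilon_1\le1/10$. The number $N$ will depend only on $n$ and $A$. Constants $C$ may depend on the box, but not on $T$.

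Let $\chi_*$ be a smooth function which increases from $0$ to $1$ on $[0,1]$ and is constant on each side of this interval. Put
$$I(\alpha)=\int d\big(\chi_*(U)\big)\wedge\alpha\wedge\zeta.$$
Then $I(v)$ is an average of $J$ over $[0,\log T]$. Therefore
$$|I(v)-J(0)|\le\int_{W_0}|d(v\wedge\zeta)|\le C,$$
and it suffices to estimate $I(v)$.

Fix a function $\psi$ which equals $1$ on $\mathbb B_1$ and is supported in the interior of $\mathbb B_2$. Put
$$v_1=\psi\,\chi_*(U+N-1)\,\big(1-\chi_*(U-3)\big)\,v,\qquad w=\Phi^*v_1.$$
Then $I(v_1)=I(v)$. The form $v_1$ is supported in $\{-N+1\le U\le4\}$, and
$$\|v_1\|_{+,\{-N+2\le U\le3\}}\le C.\tag{5-7}$$

Let $\mathcal L$ consist of the cubes whose image meets $\{U\le-N+6\}$. If $q\in\mathcal L$, then $U\le-N+7$ on $\Phi(q^*)$.

Recall that $e^h=T^U$, that the cutoffs have derivatives $O(T^A)$, and that $\ell_i\in[T^{-A}/C,C]$. So there is an exponent $C_1$, *depending only on $n$ and $A$*, such that for large $T$
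$$\|w\|_Q+\|dw\|_Q\le T^{C_1},\qquad\sum_{q\in\mathcal L}\big(\|w\|_{q^*}+\|dw\|_{q^*}\big)\le T^{C_1-N},\tag{5-8}$$
$$|I(\Phi_*\alpha)|\le T^{C_1}\|\alpha\|_Q,\qquad|I(\Phi_*d\alpha)|\le T^{C_1}\|\alpha\|_Q.\tag{5-9}$$
For (5-9) we used that $e^h\ge1$ on the support of $d(\chi_*(U))$. For its second part we also moved $d$ onto $\zeta$.

Choose
$$\Lambda=T^{2C_1+1},\qquad N=n(2C_1+1)+2C_1+20,$$
and apply Lemma 5.3. By (5-2), (5-3), (5-8) and (5-9), the terms $w''$, $\eta$ and $d\xi$ contribute $O(T^{-1})$ to $I(v)$.

It remains to treat $v'=\Phi_*w'$, which vanishes on $\{U\le-N+6\}$. By Stokes' theorem,
$$|I(v')|=\Big|\int\big(1-\chi_*(U)\big)\,d(v'\wedge\zeta)\Big|\le C\,\|v'\|_{+,V},\qquad V=\mathbb B_1\cap\{-N+6\le U\le1\}.$$

If $\Phi(q)$ meets $V$, then $-N+5\le U\le2$ on $\Phi(q^*)$. Choose a point $x_q\in\Phi(q)$. By Lemma 5.2, for any form $\alpha$ and any unit cube $q'\subset q^*$, the integral $\int_{\Phi(q')}|\alpha|^2e^{-2h}$ is within a factor $T^{C(n)\varepsilon_1}$ of
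$$T^{-2U(x_q)}\sum_I\ \prod_{i\notin I}\ell_i(q)\ \prod_{i\in I}\ell_i(q)^{-1}\ \big\|(\Phi^*\alpha)_I\big\|_{q'}^2 .$$
The estimates (5-1) hold for each component separately, so they pass to these weighted sums. Together with (5-7) they give
$$\|v'\|_{+,V}\le C\,T^{C(n)\varepsilon_1}.$$
Taking $\varepsilon_1$ small and then $T$ large proves (5-6). ∎

## References

[BB] A. Braverman, M. Braverman, *Tempered currents and the cohomology of the remote fiber of a real polynomial map*, arXiv:alg-geom/9704001.

[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[BP] J. M. Burgos, M. Paternain, *On the Lagrange–Dirichlet converse in dimension three*, arXiv:2208.01139.

[Br] S. A. Broughton, *Milnor numbers and the topology of polynomial hypersurfaces*, Invent. Math. 92 (1988).

[BS] M. Braverman, V. Silantyev, *Kirwan–Novikov inequalities on a manifold with boundary*, arXiv:math/0403473.

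[C] P. Chernoff, *Essential self-adjointness of powers of generators of hyperbolic equations*, J. Funct. Anal. 12 (1973).

[CLMS] R. Coifman, P.-L. Lions, Y. Meyer, S. Semmes, *Compensated compactness and Hardy spaces*, J. Math. Pures Appl. 72 (1993).

[DK] A. D'Agnolo, M. Kashiwara, *Riemann–Hilbert correspondence for holonomic D-modules*, Publ. Math. IHÉS 123 (2016).

[DM] L. van den Dries, C. Miller, *Geometric categories and o-minimal structures*, Duke Math. J. 84 (1996).

[DS] A. Dimca, M. Saito, *On the cohomology of a general fiber of a polynomial map*, Compositio Math. 85 (1993).

[DY] X. Dai, J. Yan, *Witten deformation for noncompact manifolds with bounded geometry*, J. Inst. Math. Jussieu 22 (2023).

[Fa] H. Fan, *Schrödinger equations, deformation theory and $tt^*$-geometry*, arXiv:1107.1290.

[FeS] C. Fefferman, P. Shvartsman, *Sharp finiteness principles for Lipschitz selections*, Geom. Funct. Anal. 28 (2018); arXiv:1801.00325.

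[FS] M. Farber, E. Shustin, *Witten deformation and polynomial differential forms*, arXiv:math/9803136.

[HN] B. Helffer, F. Nier, *Hypoelliptic Estimates and Spectral Theory for Fokker–Planck Operators and Witten Laplacians*, Lecture Notes in Math. 1862, Springer, 2005.

[L] W.-X. Li, *Compactness of the resolvent for the Witten Laplacian*, arXiv:1707.04745.

[P] A. Parusiński, *Lipschitz stratification of subanalytic sets*, Ann. Sci. École Norm. Sup. 27 (1994).

[Pa] W. Pawłucki, *Le théorème de Puiseux pour une application sous-analytique*, Bull. Polish Acad. Sci. Math. 32 (1984).

[Ro] R. T. Rockafellar, *The elementary vectors of a subspace of $R^N$*, in: Combinatorial Mathematics and its Applications, Univ. of North Carolina Press, 1969.

[V1] G. Valette, *Regular vectors and bi-Lipschitz trivial stratifications in o-minimal structures*, in: Handbook of Geometry and Topology of Singularities IV, Springer, 2023; arXiv:2110.05759.

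[V2] G. Valette, *On subanalytic geometry*, arXiv:2507.23622.

[Wi] A. Wilkie, *Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function*, J. Amer. Math. Soc. 9 (1996).

[W] E. Witten, *Supersymmetry and Morse theory*, J. Differential Geom. 17 (1982).
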